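\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ub}{\overline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Solitonic dispersive hydrodynamics without integrability:
a proof of transmission and trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Modulation theory predicts that a soliton meeting a large-scale flow
  is transmitted or trapped, and fixes its final amplitude and phase
  through two adiabatic invariants.  For non-integrable media these
  predictions have remained formal.  Here they are proved for stable
  solitons of the generalized Korteweg-de Vries and
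  Benjamin-Bona-Mahony equations with arbitrary flux, and of a class of
  higher-order and nonlocal equations.  In a smooth flow of width
  $1/\eps$, expanding or compressing, the transmission and phase
  conditions hold with relative error $O(\eps)$.  For a rarefaction
  wave, transmission and trapping are established for all time,
  uniformly in the soliton's starting distance.  The conjugate
  wavenumber formula for the amplitude invariant is shown to be exact,
  among generalized Korteweg-de Vries equations, only for the
  integrable quadratic and cubic fluxes.  For a quartic flux it
  predicts the transmission of solitons that are in fact absorbed.
\end{abstract}

\maketitle

Nonlinear dispersive media, from shallow water to optical fibers, carry
narrow solitons together with broad hydrodynamic flows such as
rarefaction waves (RWs) and dispersive shock waves (DSWs)
\cite{whitham,elhoefer}.  Maiden, Anderson, Franco, El and Hoefer
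\cite{maiden} described the encounter of the two by means of the
soliton limit of the Whitham modulation equations.  Their main result
is a pair of conditions, one for the transmitted amplitude and one for
the phase shift.  These decide whether the soliton is transmitted or
trapped, and they are the same for expansion and compression, a
property named hydrodynamic reciprocity.  The theory was tested on
viscous fluid conduits and has since been carried over to
bidirectional, nonconvex and two-dimensional flows
\cite{sprenger,sande,ryskamp}.

The modulation equations for a soliton are by now well understood.
Following early asymptotic work \cite{grimshaw,maslov,gke}, their exact
form has been found for a large class of Hamiltonian equations
\cite{bmr}, for the Benjamin-Bona-Mahony (BBM) equation \cite{gs}, and
for the Serre-Green-Naghdi equations \cite{congy}.  The last work also
showed that the conjugate wavenumber method \cite{el2005}, used in
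Ref.~\cite{maiden} to compute the amplitude invariant, is in general
only approximate.  It is a separate question whether solutions of the
wave equation obey the modulation equations.  To our knowledge, this
has been settled for soliton-mean field interaction only in integrable
cases such as the Korteweg-de Vries (KdV) equation, by inverse
scattering or Darboux transformations \cite{alc,acehl,mucalica}.  The
closest proofs that avoid integrability concern a prescribed slowly
varying coefficient in the equation \cite{dejak,holmer,munoz}.

In this work we prove the transmission and phase conditions for
non-integrable equations in which the soliton and the flow belong to
one solution.  Neither is assumed to have small amplitude.  Our first
result covers any smooth flow before it breaks, and gives reciprocity
for such flows.  The second treats the RW for all time: a transmitted
soliton survives forever, and a trapped one is absorbed and never
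reappears.  The third determines, for generalized KdV equations, when
the conjugate wavenumber method gives the true invariant.  We do not
treat DSWs, or the conduit equation, whose dispersion is nonlinear.

Consider the dispersive hydrodynamics
\begin{equation}
  \label{eq:pde}
  A u_t + V(u)u_x = D u_x, \qquad V=f', \qquad x\in\mathbb{R},
\end{equation}
with any smooth flux $f$ and $A=1-\alpha\partial_x^2$, in one of three
cases.
\begin{itemize}
\item[(i)] Generalized KdV: $\alpha=0$, $D=-\partial_x^2$.  We set
  $s=1$.
\item[(ii)] Generalized BBM: $\alpha=1$, $D=0$.  We set $s=1$.
\item[(iii)] Higher-order dispersion: $\alpha=0$, and $D$ is a Fourier
  multiplier of order $2s>3$.  Its symbol $m(k)\ge0$ is smooth and
  even, with $m(0)=0$, $|m^{(j)}(k)|\le K_j(1+|k|)^{2s-j}$ for all $j$,
  and $m(k)\ge|k|^{2s}/K_0$ for large $|k|$.
\end{itemize}
We write $\|\cdot\|$ for the norm of the energy space $H^s$, which
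controls the maximum norm, and $\ip{\cdot}{\cdot}$ for the $L^2$ inner
product.

A soliton $u=b+\phi(x-ct;c,b)$ of speed $c$ on the constant background
$b$ satisfies
\begin{equation}
  \label{eq:profile}
  (D+cA)\phi=f(b+\phi)-f(b).
\end{equation}
Its amplitude is $a=\phi(0)$.  Its mass, momentum and speed relative to
long waves are
\begin{equation}
  M=\int\phi\,\dd x,\qquad P=\tfrac12\ip{A\phi}{\phi},\qquad
  \sigma=c-V(b).
\end{equation}
We consider a smooth family of even Schwartz functions $\phi$, with
$(c,b)$ in an open set $\Omega$ on which $\sigma>0$, and also $c>0$ in
case (ii).  We assume only the classical conditions for stability on a
constant background \cite{bss,gss,weinstein}: the operator
$L=D+cA-V(b+\phi)$ has exactly one negative eigenvalue, which is
simple, its kernel is spanned by $\phi'$, and $P_c>0$.  In cases (i)
and (ii) the conditions on $L$ follow from Sturm's oscillation theorem.

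The amplitude law to be justified is
\begin{equation}
  \label{eq:adiabat}
  \dd P+M\,\dd b=0, \qquad\text{equivalently}\qquad
  \frac{\dd c}{\dd b}=\Gamma(c,b)\equiv\frac{\sigma M_c}{P_c}.
\end{equation}
This is the momentum balance behind the modulation theories cited
above.  We call a solution $c=C(b)$ lying in $\Omega$ an
\emph{adiabat}.  For KdV, $V=u$, the adiabats are the level curves of
the invariant $q=a/2+b$ of Ref.~\cite{maiden}.

To compare Eq.~\eqref{eq:adiabat} with a true solution, we split the
solution into a mean field $U$, a soliton at $\xi(t)$ with speed
parameter $c(t)$, and a remainder:
\begin{equation}
  \label{eq:split}
  u=U+v,\qquad v=\phi(x-\xi;c,b)+w,\qquad b=U(\xi,t).
\end{equation}
The parameters are fixed by
\begin{equation}
  \label{eq:orth}
  P(c,b)=\tfrac12\ip{Av}{v},\qquad \ip{Aw}{\phi'}=0 .
\end{equation}
The first condition says that $\ip{Aw}{\phi}=-\frac12\ip{Aw}{w}$, so
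$c$ is the speed found by projecting onto the soliton, up to
$O(\|w\|^2)$.  Initial remainders are taken in
$H^\infty=\bigcap_nH^n$, but only their $H^s$ norm enters the
estimates.

\medskip
\noindent\textbf{Theorem 1 (smooth flows).}
\emph{Let $\ub$ be a smooth solution of $\ub_t+V(\ub)\ub_x=0$ on
$[0,T]$ with compactly supported gradient, and let
$U(x,t)=\ub(\eps x,\eps t)$.  Let $C$ be an adiabat for which the path
$\dot X=C(U(X,t))$, $X(0)=X_0/\eps$, exists on $[0,T/\eps]$.  Suppose
that at $t=0$ the form \eqref{eq:split}, \eqref{eq:orth} holds with
$\xi=X(0)$, $c=C(b)$ and $\|w\|\le\delta$.  If $\eta^2=\eps+\delta^2$
is small enough, the solution exists and keeps this form on
$[0,T/\eps]$, with
\begin{equation}
  \label{eq:thm1}
  \|w\|\le K\eta,\qquad |c-C(b)|\le K\eta^2,\qquad
  \eps|\xi-X|\le K\eta^2 .
\end{equation}
Here $K$ is independent of $\eps$ and $\delta$.  If $\delta=0$ and $M$
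takes different values at the two ends of the path, then
$\sup_t\|w\|\ge\eps^{1/2}/K$.}
\medskip

For an initially pure soliton, the amplitude is thus predicted to
$O(\eps)$, and the position to within a bounded number of soliton
widths after a journey of length $1/\eps$.  The exponent $1/2$ for the
remainder is optimal because the soliton must shed mass, the effect
known as shelf formation \cite{kn}.  Holmer \cite{holmer} obtained the
same orders for a pure KdV soliton in an external potential.  His proof
uses a virial inequality whose positivity has to be verified for the
particular equation.  Ours needs none, which is why it applies to every
soliton that meets the classical stability conditions.  It also allows
disturbances of a size $\delta$ independent of $\eps$, and shows that
they affect the invariant only at order $\delta^2$.

The shape of the flow does not appear in Eq.~\eqref{eq:adiabat}.  By
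Theorem 1, all smooth flows that take the soliton from $\ub_-$ to
$\ub_+$ give the same transmitted amplitude up to $O(\eta^2)$, and a
flow from $\ub_+$ to $\ub_-$ undoes the change.  This proves
hydrodynamic reciprocity of the amplitude up to wavebreaking.

We turn to the RW produced by a step $\ub_-<\ub_+$, assuming $V'>0$ on
$[\ub_-,\ub_+]$.  Let $V_\pm=V(\ub_\pm)$, and fix a smooth convex
function $\chi(z)$ equal to $\max(z,0)$ for $|z|\ge1$.  Define $U$ by
\begin{equation}
  \label{eq:fan}
  V(U)=V_-+t^{-2/3}\left[\chi\!\left(\frac{x-V_-t}{t^{1/3}}\right)
  -\chi\!\left(\frac{x-V_+t}{t^{1/3}}\right)\right].
\end{equation}
This is the centered fan $V^{-1}(x/t)$ between $\ub_-$ and $\ub_+$,
with its corners rounded in the layers $|x-V_\pm t|\le t^{1/3}$.  We
pose the data at a time $t_0$, when the step has width about
$(V_+-V_-)t_0$.  The incident soliton has parameters
$(c_-,\ub_-)\in\Omega$ and lies on the line $x=x_-+c_-t$.  We write
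$\sigma_\pm=c_\pm-V_\pm$.

\medskip
\noindent\textbf{Theorem 2 (rarefaction waves).}
\emph{Suppose that at $t=t_0$ the form \eqref{eq:split},
\eqref{eq:orth} holds with $c=c_-$, $\xi=x_-+c_-t_0$,
$x_-\le-2\sigma_-t_0$ and $\|w\|\le\delta$.  Put
$\eta^2=1/t_0+\delta^2$.  The constants $K$, $T$ and $\eta_0$ below are
independent of $x_-$, $t_0$ and $\delta$.}

\emph{(a) Transmission.  Suppose that the adiabat through $(c_-,\ub_-)$
reaches a point $(c_+,\ub_+)\in\Omega$.  For $\eta\le\eta_0$ the
solution exists and has $\|w\|\le K\eta$ for all $t\ge t_0$.  For all
$t\ge T|x_-|$,
\begin{equation}
  \label{eq:thm2}
  b=\ub_+,\qquad |c-c_+|\le K\eta^2,\qquad
  |\xi-x_+-c_+t|\le K\eta^2t,
\end{equation}
where, with the integral taken along the adiabat,
\begin{equation}
  \label{eq:phase}
  \frac{x_+}{x_-}
  =\exp\int_{\ub_-}^{\ub_+}\frac{M_c}{P_c}\,\dd b
  =\frac{\dd P_-}{\dd P_+}.
\end{equation}}

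\emph{(b) Trapping.  Suppose instead that $\|\phi\|\to0$ along the
adiabat as $b$ increases to some $b_*\le\ub_+$.  For every $\gamma>0$
there are $T$ and $\eta_0$ such that, for $\eta\le\eta_0$, the solution
exists for all $t\ge t_0$ and $\|u-U\|\le\gamma$ for all
$t\ge T|x_-|$.}
\medskip

Theorem 2 is our main result.  At times comparable to $|x_-|$,
Eq.~\eqref{eq:thm2} determines the relative phase shift
$(x_+-x_-)/x_-$ with error $O(\eta^2)$.  The first expression in
Eq.~\eqref{eq:phase} is the phase condition of Ref.~\cite{maiden},
evaluated on the adiabat.  In the second, $P_\pm$ are the incident and
transmitted momenta, so the phase condition is the derivative of the
transmission condition.  The initial step need only be wide compared
with the soliton.  It may be arbitrarily narrow compared with $|x_-|$,
which is the regime idealized by step initial data.  The theorem makes
no claim about an adiabat that leaves $\Omega$ in another way, for
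instance by reaching the stability threshold $P_c=0$.

We can now test the conjugate wavenumber method against the wave
equation itself.  In case (i) the method states that $c-V(b)/3$ is
invariant \cite{el2005,maiden,ks}, that is, $\Gamma=V'/3$.

\medskip
\noindent\textbf{Theorem 3 (conjugate wavenumber rule).}
\emph{In case (i) with $V'>0$, small solitons satisfy
\begin{equation}
  \label{eq:gamma}
  \Gamma=\tfrac13V'(b)-\tfrac{2}{75}V'''(b)\,a^2+O(a^3).
\end{equation}
The rule $\Gamma=V'/3$ holds for all small solitons on an open interval
of backgrounds if and only if $V'''=0$ there.  For $f=u^4$ and
$0<\ub_-<\ub_+$, every soliton of elevation falls under (a) or (b) of
Theorem 2.  In case (a), $c_+<c_-+(V_+-V_-)/3$.  There is an open
interval of speeds $c_-$ for which the rule predicts transmission but
(b) holds.}
\medskip

The rule is therefore exact precisely for the integrable KdV and
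Gardner equations.  Otherwise its error persists however slowly the
flow varies.  The absence of a term linear in $a$ in
Eq.~\eqref{eq:gamma} is consistent with the good numerical agreement
reported in Ref.~\cite{ks}, and parallels the second-order accuracy
found in Ref.~\cite{congy}.  The alternative in Theorem 2 is also
exhaustive for the BBM equation on a positive background (Appendix D),
whose soliton modulation equations were derived in Ref.~\cite{gs}.

The proofs rest on two observations.  First, the balance laws for
momentum and energy contain terms linear in $w$ that are too large to
be estimated directly over a time $1/\eps$.  Up to acceptable errors,
these terms are time derivatives of $\ip{\psi}{Aw}$, where $\psi$ is a
truncated antiderivative of a combination of $\phi_b$ and $\phi_c$.
Such antiderivatives are familiar from soliton stability theory
\cite{bss,pw}, as is the localized momentum that we also use
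\cite{mmt}.  Second, an expansion can only remove momentum from a small
disturbance, as in the relative entropy method for conservation laws
\cite{dafermos}.  This sign controls the early stage, when the RW is
steep, and the infinitely long stage after the interaction.

We have shown that soliton-mean field theory describes true solutions
of non-integrable dispersive equations, with explicit rates in smooth
flows and for all time in a RW.  Reciprocity between a RW and a fully
developed DSW remains unproved without integrability, where a rigorous
description of the DSW itself is not yet available \cite{bmr}.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Appendix A:  Balance laws for a soliton on a mean field}

We write $y=x-\xi$ and $\langle y\rangle=(1+y^2)^{1/2}$, and use a dot
for $\dd/\dd t$.  All estimates are made on a time interval on which
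$\|w\|$ is below a fixed small number and $(c,b)$ stays in a fixed
compact neighborhood, within $\Omega$, of the relevant arc of the
adiabat.  The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are
uniform under these conditions.  Appendices B and C improve the
conditions when $\eta$ is small, so that they persist by continuity.

\emph{Soliton identities.}  Define
\[
  G(b,z)=\int_0^z[f(b+z')-f(b)]\,\dd z',\qquad
  N(b,z)=G_b=f(b+z)-f(b)-V(b)z .
\]
Integrating Eq.~\eqref{eq:profile}, and differentiating it in $c$ and
$b$, gives
\begin{equation}
  \label{eq:ids}
  \int N(b,\phi)=\sigma M,\qquad L\phi_c=-A\phi,\qquad
  L\phi_b=Z\equiv V(b+\phi)-V(b).
\end{equation}
Let $d(c,b)=\frac12\ip{D\phi}{\phi}-\int G(b,\phi)+cP$.  By
Eq.~\eqref{eq:profile}, $d_c=P$ and $d_b=-\sigma M$.  Equating mixed
derivatives yields
\begin{equation}
  \label{eq:maxwell}
  P_b+M=-\sigma M_c=-\Gamma P_c ,
\end{equation}
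which is the equivalence stated in Eq.~\eqref{eq:adiabat}.

The conditions \eqref{eq:orth} read $P(c,U(\xi,t))=\frac12\ip{Av}{v}$
and $\ip{Av}{\phi'}=0$.  At $w=0$ their Jacobian in $(c,\xi)$ is
triangular by parity, with diagonal entries $P_c>0$ and
$\ip{A\phi'}{\phi'}>0$.  By the implicit function theorem the
decomposition persists, with $c$ and $\xi$ of class $C^1$.

We use the following consequence of the stability conditions
\cite{bss,gss,weinstein}: $\ip{Lw}{w}\gtrsim\|w\|^2$ for all $w$
orthogonal to $A\phi$ and $A\phi'$, uniformly on compact subsets of
$\Omega$.  A remainder obeying Eq.~\eqref{eq:orth} differs from such a
function by $O(\|w\|^2)\phi$, so the inequality holds for it too.

\emph{Momentum and energy.}  The residuals of the mean field are
\[
  S=U_t+V(U)U_x,\qquad R=S-DU_x-\alpha U_{xxt},\qquad r=\|R\|+\|S\| .
\]
In every application $U$ and its derivatives are bounded, $U_x$ and
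$U_t$ have compact support in $x$, $r\le1$, and for some small $\eps$
\begin{equation}
  \label{eq:slow}
  |U-b|\lesssim\eps|y| .
\end{equation}
Equation \eqref{eq:pde} becomes
\begin{equation}
  \label{eq:v}
  Av_t=F_x-R,\qquad F=Dv-f(U+v)+f(U).
\end{equation}
By Eq.~\eqref{eq:profile}, $F+cAv=Lw+\rho$, where
\[
  \rho=[f(b+\phi)-f(b)-f(U+\phi)+f(U)]+[V(b+\phi)-V(U+\phi)]w
  -N(U+\phi,w).
\]
Thus $|\rho|\lesssim|U-b|(|\phi|+|w|)+w^2$.  For Schwartz functions $h$
it follows that
\begin{equation}
  \label{eq:rho}
  \|\rho\|_{L^2}\lesssim\|w\|+\eps,\qquad
  |\ip{\rho}{h}|\lesssim\|w\|^2+\eps .
\end{equation}
Set
\[
  \cP=\tfrac12\ip{Av}{v},\qquad
  \cE=\tfrac12\ip{Dv}{v}-\int G(U,v),\qquad
  \cL=\cE+c\cP-d(c,b).
\]
From now on $N$ without arguments means $N(U,v)$.  Using
Eq.~\eqref{eq:v} and $\partial_x[G(U,v)]=[f(U+v)-f(U)]v_x+NU_x$, we
find
\begin{equation}
  \label{eq:PE}
  \dot\cP=-\int U_xN-\ip{v}{R},\qquad
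  \dot\cE=-\int U_tN-\ip{F}{A^{-1}R}.
\end{equation}
The coefficient of $\dot c$ in $\dot\cL$ is $\cP-P$, which vanishes by
Eq.~\eqref{eq:orth}.  The terms containing $R$ combine into
$-\ip{Lw+\rho}{A^{-1}R}$.  Hence
\begin{equation}
  \label{eq:Ldot}
  \dot\cL=-\int[c-V(U)]U_xN+\sigma M\dot b-\int SN
  +O\big(r(\|w\|+\eps)\big).
\end{equation}

With $\nu=\dot\xi-c$, the remainder satisfies
\begin{equation}
  \label{eq:w}
  Aw_t=(Lw+\rho-cAw)_x+A(\nu\phi'-\dot c\phi_c-\dot b\phi_b)-R .
\end{equation}
Differentiating $\ip{Aw}{\phi'}=0$ and using parity gives
\[
  \nu\big[\ip{A\phi'}{\phi'}-\ip{Aw}{\phi''}\big]
  =\ip{Lw+\rho}{\phi''}+\ip{R}{\phi'}
  -\ip{Aw}{\dot c\phi_c'+\dot b\phi_b'} .
\]
Since $\dot b=(U_t+\dot\xi U_x)(\xi,t)$ and
$P_c\dot c=\dot\cP-P_b\dot b$, we have
$|\dot b|+|\dot c|\lesssim1+|\nu|$.  Therefore
\begin{equation}
  \label{eq:nu}
  |\nu|\lesssim\|w\|+\eps+r .
\end{equation}

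\emph{A coercive functional.}  Far from the soliton $V(U)$ may exceed
$c$, and then $\cL$ alone does not control $w$.  Let
$\lambda=\lambda_0(\eps y)$, where $\lambda_0(z)\ge0$ is smooth,
vanishes for $|z|\le\theta$, and equals $\Lambda$ for $|z|\ge2\theta$.
Put $\cW=\frac12\int\lambda(v^2+\alpha v_x^2)$.  On the support of
$\lambda$, the functions $\phi$, $D\phi$ and their derivatives are
smaller than any power of $\eps$.  Taylor expansion in $w$, with
Eqs.~\eqref{eq:profile} and \eqref{eq:slow}, gives
\begin{equation}
  \label{eq:taylor}
  \cL+\cW=\tfrac12\ip{Lw}{w}
  +\tfrac12\int[\lambda+V(b+\phi)-V(U+\phi)]w^2
  +\tfrac{\alpha}{2}\int\lambda w_x^2+O(\eps+\|w\|^3).
\end{equation}
For $\eps|y|\le2\theta$ the square bracket is at least $-O(\theta)$.
Elsewhere it is positive if $\Lambda$ is large.  Fixing $\theta\le1/8$
small and $\Lambda$ large, we obtain, for a suitable constant $K'$,
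\begin{equation}
  \label{eq:coercive}
  \cL+\cW+K'\eps\asymp\|w\|^2+\eps .
\end{equation}
From Eq.~\eqref{eq:v},
\begin{align*}
  \dot\cW={}&-\int\lambda U_xN-\ip{\lambda v}{R}
  +\tfrac12\int\lambda_t(v^2+\alpha v_x^2)
  +\int\lambda_x\big\{v[f(U+v)-f(U)]-G(U,v)\big\}\\
  &+\ip{\lambda v}{Dv_x}-\alpha\ip{\lambda_xv}{v_{xt}} .
\end{align*}
Here $\lambda_t$ and $\lambda_x$ are $O(\eps)$, and only the last two
terms need comment.  Up to $O(\eps^2)$, the first of them equals
$\frac12\ip{w}{[\lambda,D\partial_x]w}$.  The Fourier kernel of the
commutator is a constant times
$\widehat{(\lambda-\Lambda)}(k-k')\,[km(k)-k'm(k')]$, with $m=k^2$ in
case (i), and
\[
  |km(k)-k'm(k')|\lesssim|k-k'|\langle k-k'\rangle^s
  \langle k\rangle^s\langle k'\rangle^s,\qquad
  \int|k|\langle k\rangle^s\,|\widehat{(\lambda-\Lambda)}(k)|\,\dd k
  \lesssim\eps .
\]
By Young's inequality its contribution is $O(\eps\|w\|^2)$.  The last
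term occurs only in case (ii).  There $F=-cA\phi-V(b+\phi)w+\rho$, so
Eq.~\eqref{eq:v} gives $\|v_{xt}+c\phi''\|_{L^2}\lesssim\|w\|+\eps+r$.
Altogether,
\begin{equation}
  \label{eq:Wdot}
  \dot\cW=-\int\lambda U_xN+O(\eps\|w\|^2+r\|w\|+\eps^2).
\end{equation}

\emph{Removal of the linear terms.}  Let $h(y;c,b)$ be a smooth family
of Schwartz functions, and let $\zeta\in C_c^\infty$ equal $1$ on
$[-1,1]$.  Define
\[
  \psi=\zeta(\eps y)\int_0^yh\,\dd y',\qquad J=\ip{\psi}{Aw}.
\]
The function $\psi$ is bounded.  In every $H^n$ norm,
\[
  \psi=O(\eps^{-1/2}),\qquad \psi_x-h=O(\eps^{1/2}),\qquad
  \psi_t+\dot\xi\psi_x=O\big(\eps^{-1/2}(|\dot b|+|\dot c|)\big).
\]
In particular $|J|\lesssim\eps^{-1/2}\|w\|$.  By Eq.~\eqref{eq:w},
\[
  \dot J=-\ip{\psi_x}{Lw+\rho+\nu A\phi+\nu Aw}
  -\ip{\psi}{A(\dot c\phi_c+\dot b\phi_b)+R}
  +\ip{\psi_t+\dot\xi\psi_x}{Aw}.
\]
With Eqs.~\eqref{eq:rho} and \eqref{eq:nu} this becomes
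$\dot J=-\ip{Lh}{w}-\nu\ip{h}{A\phi}+O(e)$, where
\begin{equation}
  \label{eq:e}
  e=\|w\|^2+\eps+\eps^{-1/2}r
  +(|\dot b|+|\dot c|)(1+\eps^{-1/2}\|w\|).
\end{equation}
We make two choices of $h$, and evaluate them using
Eqs.~\eqref{eq:ids} and \eqref{eq:maxwell}.  For
$h_1=\phi_b+\Gamma\phi_c$ we have $Lh_1=Z-\Gamma A\phi$ and
$\ip{h_1}{A\phi}=-M$.  For $h_2=\phi_c/P_c$ we have $Lh_2=-A\phi/P_c$
and $\ip{h_2}{A\phi}=1$.  Since $\ip{A\phi}{w}=O(\|w\|^2)$, the
corresponding functionals satisfy
\begin{equation}
  \label{eq:J}
  \dot J_1=-Y+O(e),\qquad \dot J_2=-\nu+O(e),\qquad
  Y\equiv\ip{Z}{w}-M\nu .
\end{equation}

\emph{Existence of the solution.}  In case (ii), Eq.~\eqref{eq:v} is an
ordinary differential equation in each $H^n$, $n\ge1$, and its solution
continues while $v$ is bounded.  In cases (i) and (iii), $D\partial_x$
is skew and commutes with derivatives.  The standard energy method
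(see, e.g., Ref.~\cite{kato}) gives a unique local $H^\infty$ solution,
which continues while $v$ and $v_x$ are bounded.  In case (iii) both
are controlled by $\|v\|$, because $s>3/2$.  In case (i), integration
by parts gives
\[
  \frac{\dd}{\dd t}\int\Big[u_{xx}^2-\tfrac53V(u)u_x^2\Big]
  =\int\Big[\tfrac1{12}V'''(u)u_x^5+\tfrac53V(u)V'(u)u_x^3\Big].
\]
While $\|v\|$ is bounded, the right side is
$O(1+\|u_{xx}\|_{L^2}^{3/2})$, so $\|u_{xx}\|_{L^2}$ stays finite on
finite intervals.  In all three cases, the bounds on $\|v\|$ proved
below therefore give existence on the stated time intervals.

\section{Appendix B:  Passage through a slowly varying flow}

We prove a statement that serves for both theorems.  Define
\[
  \kappa(t)=\eps^2+\sup_x\,\langle y\rangle^{-2}
  \big(|U_{xx}|+|U_{xt}|+|S|\big).
\]

\noindent\textbf{Lemma.}
\emph{Let $t_2-t_1\lesssim1/\eps$ and $\eps\lesssim\eta^2$, with $\eta$
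small.  Suppose that $|U_x|+|U_t|\lesssim\eps$ and
$r\lesssim\eps^{3/2}$ on $[t_1,t_2]$, and that
$\int\kappa\,\dd t\lesssim\eps$ for as long as the standing conditions
of Appendix A hold.  Let $X(t)$ be a path on which $U$ stays in a fixed
compact part of the domain of an adiabat $C$, with
$\int|\dot X-C(U(X,t))|\,\dd t\lesssim1$.  If the bounds
\eqref{eq:thm1} hold at $t_1$, then they hold on $[t_1,t_2]$ with a
larger constant.}
\medskip

\emph{Proof.}  Condition \eqref{eq:slow} holds.  By
Eqs.~\eqref{eq:PE} and \eqref{eq:nu}, $|\dot b|+|\dot c|\lesssim\eps$,
and so $e\lesssim\|w\|^2+\eps$.  Put
\[
  \beta=U_x(\xi,t),\qquad \mu=\frac{\kappa}{\eps}\,(\|w\|^2+\eps).
\]
Each of $\kappa$, $\eps\|w\|^2$, $r\|w\|$ and
$\kappa\eps^{-1/2}\|w\|$ is $O(\mu)$.  We also have
\[
  \dot b=(\sigma+\nu)\beta+O(\kappa),\qquad
  |\dot\beta|\lesssim\kappa,\qquad
  |U_x-\beta|\le\kappa\langle y\rangle^3 .
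\]
The identity $N=N(U,\phi)+[V(U+\phi)-V(U)]w+N(U+\phi,w)$ and
Eq.~\eqref{eq:ids} then give
\[
  \int U_xN=\beta\big(\sigma M+\ip{Z}{w}\big)+O(\mu),\qquad
  \int[c-V(U)]U_xN=\sigma\beta\big(\sigma M+\ip{Z}{w}\big)+O(\mu).
\]
Likewise $\int SN$ and $\int\lambda U_xN$ are $O(\mu)$.  The function
$\partial_x^{-1}D\phi$ is Schwartz because $m(k)/k$ is smooth, so
\[
  \ip{\phi}{R}=\ip{\phi}{S}+\ip{\partial_x^{-1}D\phi}{U_{xx}}
  +\alpha\ip{\phi'}{U_{xt}}=O(\kappa).
\]
By Eq.~\eqref{eq:maxwell}, $\dot\cP+M\dot b=P_c(\dot c-\Gamma\dot b)$.
The balance laws \eqref{eq:PE}, \eqref{eq:Ldot} and \eqref{eq:Wdot}
thus reduce to
\begin{equation}
  \label{eq:reduced}
  P_c(\dot c-\Gamma\dot b)=-\beta Y+O(\mu),\qquad
  \dot\cL+\dot\cW=-\sigma\beta Y+O(\mu).
\end{equation}
For any smooth $B(c,b)$, the time derivative of $B\beta$ is
$O(\kappa)$.  Hence Eq.~\eqref{eq:J} gives
\begin{equation}
  \label{eq:B}
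  \frac{\dd}{\dd t}(B\beta J_1)=-B\beta Y+O(\mu),\qquad
  |B\beta J_1|\lesssim\eps^{1/2}\|w\| .
\end{equation}

First take $B=\sigma$.  By Eq.~\eqref{eq:coercive}, the quantity
$\cL+\cW-\sigma\beta J_1+K''\eps$ is comparable to $\|w\|^2+\eps$ when
$K''$ is large.  By Eqs.~\eqref{eq:reduced} and \eqref{eq:B}, its
derivative is $O(\mu)$.  Since $\int\kappa/\eps\,\dd t\lesssim1$,
Gronwall's inequality yields $\|w\|\lesssim\eta$, and then
$\int\mu\,\dd t\lesssim\eta^2$.

Next, let $q(c,b)$ be the speed, at a fixed reference background, on
the adiabat through $(c,b)$.  Near the arc under consideration $q$ is
smooth, $q_c>0$ and $q_b=-\Gamma q_c$.  With $B=q_c/P_c$, the
derivative of $q-B\beta J_1$ is $O(\mu)$.  So $q$ changes by
$O(\eta^2)$, which means $|c-C(b)|\lesssim\eta^2$.

Finally, by Eq.~\eqref{eq:J},
\[
  \frac{\dd}{\dd t}(\xi+J_2)=C(U(\xi,t))+O(\eta^2),\qquad
  |J_2|\lesssim\eps^{-1/2}\eta\lesssim\eta^2/\eps .
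\]
We have $|C(U(\xi,t))-C(U(X,t))|\lesssim\eps|\xi-X|$, so Gronwall's
inequality gives $|\xi-X|\lesssim\eta^2/\eps$.  In particular
$b=U(X,t)+O(\eta^2)$, and the standing conditions are improved for
small $\eta$.  \hfill$\square$
\medskip

\emph{Proof of Theorem 1.}  Here $S=0$ and $\kappa\lesssim\eps^2$.
Also $r\lesssim\eps^{5/2}$, because $m(k)=O(k^2)$ near $k=0$.  The
Lemma gives Eq.~\eqref{eq:thm1}.

For the lower bound let $\delta=0$.  Choose a cutoff
$\zeta_1(\eps x)$, with $\zeta_1\in C_c^\infty$, equal to $1$ within
distance $1/\eps$ of the whole path.  By Eq.~\eqref{eq:v} and
$F=-cA\phi+(L-cA)w+\rho$,
\[
  \ip{\zeta_1}{Av}=M+O(\eps^{-1/2}\|w\|+\eps),\qquad
  \frac{\dd}{\dd t}\ip{\zeta_1}{Av}=O(\eps^{1/2}\|w\|+\eps^{3/2}).
\]
The total change of $M$ is therefore
$O(\eps^{-1/2}\sup_t\|w\|+\eps^{1/2})$.  By Eq.~\eqref{eq:thm1}, this
change tends to a nonzero limit as $\eps\to0$.  The lower bound
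follows.  \hfill$\square$

\section{Appendix C:  Transmission and trapping by a rarefaction wave}

In this section we prove Theorem 2.  The field \eqref{eq:fan} satisfies
$U_x\ge0$, $\ub_-\le U\le\ub_+$ and $|U_x|+|U_t|\lesssim1/t$.  Outside
the two corner layers $S=0$, and derivatives of $U$ of order $j$ are
$O(t^{-j})$.  Inside the layers, for $j\ge1$, they are
$O(t^{-(j+2)/3})$.  In the left layer, with $z=(x-V_-t)/t^{1/3}$,
\[
  V'(U)S=t^{-5/3}\big[\chi\chi'-\tfrac23\chi-\tfrac13z\chi'\big].
\]
In the right layer the same formula holds with $z=(x-V_+t)/t^{1/3}$ and
$\chi$ replaced by $z-\chi$.  The layers have width $2t^{1/3}$, so
\begin{equation}
  \label{eq:r}
  r\lesssim t^{-3/2},\qquad \int_{t_0}^\infty r\,\dd t\lesssim\eta .
\end{equation}

\emph{The predicted path.}  Let $X(t)$ move with speed $C$ through the
unrounded fan, starting on the line $x_-+c_-t$.  It enters the fan at
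$t=|x_-|/\sigma_-$.  Inside, $X=V(b)t$ and $\dot X=C(b)$, so that
$\dd\ln t=V'\,\dd b/\sigma$.  Each level $b\le\ub_+$ of the adiabat is
thus reached at a fixed multiple of $|x_-|$.  The intercept
$X-Ct=-\sigma t$ obeys
\[
  \dd\ln(\sigma t)=\frac{\Gamma-V'}{\sigma}\,\dd b
  +\frac{V'}{\sigma}\,\dd b=\frac{M_c}{P_c}\,\dd b .
\]
In case (a) the path therefore leaves the fan at $t=|x_+|/\sigma_+$
along the line $x_++c_+t$, with $x_+$ given by the first equality in
Eq.~\eqref{eq:phase}.  Linearizing $\dd P/\dd b=-M$ shows that
$\partial P/\partial P_-$ has logarithmic derivative $-M_c/P_c$ in $b$.
This is the second equality.  We set $t_1=|x_-|/(2\sigma_-)\ge t_0$
and, in case (a), $t_2=2|x_+|/\sigma_+$.

\emph{Before the interaction, $t_0\le t\le t_1$.}  Let $\eps=1/|x_-|$,
so that $\eps\lesssim\eta^2$.  We add the standing condition that $\xi$
is at least $1/(4\eps)$ to the left of the fan.  Then $b=\ub_-$,
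Eq.~\eqref{eq:slow} holds, and $\lambda=\Lambda$ on the fan.  On the
fan $v$ is uniformly small, and $f''>0$ near $[\ub_-,\ub_+]$.  Hence
$U_xN\ge0$ pointwise.  Let $\cN=\int U_xN$.  Because $\phi$ and $D\phi$
decay rapidly, $\ip{\phi}{R}=O(\eps^2)$ and $\int SN=O(r\|w\|+\eps^2)$.
Equations \eqref{eq:PE} and \eqref{eq:Ldot} become
\begin{equation}
  \label{eq:free}
  P_c\dot c=-\cN+O(r\|w\|+\eps^2),\qquad
  \dot\cL=-\int[c-V(U)]U_xN+O(r\|w\|+r\eps+\eps^2).
\end{equation}
We may assume $\Lambda+c-V_+\ge1$.  Adding Eq.~\eqref{eq:Wdot} gives
\[
  \dot\cL+\dot\cW+\cN\lesssim
  \big(\eps+t^{-3/2}/\eta\big)\big(\|w\|^2+\eta^2\big).
\]
The integral of the first factor over $[t_0,t_1]$ is bounded
independently of $x_-$, $t_0$ and $\delta$.  By
Eq.~\eqref{eq:coercive}, Gronwall's inequality and the first equation
in \eqref{eq:free},
\begin{equation}
  \label{eq:freebound}
  \|w\|^2+\int\cN\,\dd t+\int|\dot c|\,\dd t\lesssim\eta^2 .
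\end{equation}
On an interval of length $O(1/\eps)$, Eqs.~\eqref{eq:e}, \eqref{eq:r}
and \eqref{eq:freebound} show that $\int e\,\dd t$ and $J_2$ are both
$O(\eta^2/\eps)$.  By Eq.~\eqref{eq:J},
\begin{equation}
  \label{eq:drift}
  \Big|\int\nu\,\dd t\Big|\lesssim\eta^2/\eps .
\end{equation}
Thus $|\xi-X|\lesssim\eta^2/\eps$.  Since $V_-t-X\ge1/(2\eps)$, the
added condition is improved, and the bounds \eqref{eq:thm1} hold at
$t_1$.

\emph{During the interaction, $t_1\le t\le t_2$.}  Now $t\asymp1/\eps$,
so $|U_x|+|U_t|\lesssim\eps$ and $r\lesssim\eps^{3/2}$.  The rounding
changes the fan by $O(\eps^{2/3})$ in layers that $X$ crosses in time
$O(\eps^{-1/3})$, so $X$ is admissible in the Lemma.  It remains to
bound $\int\kappa\,\dd t$.  With $z_\pm=\xi-V_\pm t$,
\[
  \kappa\lesssim\eps^2+\eps^{4/3}\sum_\pm
  \big\langle\max(|z_\pm|-t_2^{1/3},0)\big\rangle^{-2}.
\]
If $|z_\pm|\le\theta_1/\eps$, then
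$|V(b)-V_\pm|\lesssim\theta_1+\eps^{2/3}$.  For a small fixed
$\theta_1$, the velocity $\dot z_\pm=\sigma+\nu+V(b)-V_\pm$ is then
bounded below by a positive constant.  Each of these two strips is
therefore crossed at most once.  Changing variables from $t$ to $z_\pm$
shows that the corresponding term contributes
$O(\eps^{4/3}\eps^{-1/3})=O(\eps)$ there.  Outside its strip the term
is $O(\eps^{10/3})$.  Hence $\int\kappa\,\dd t\lesssim\eps$, and the
Lemma gives the bounds \eqref{eq:thm1} up to $t_2$.

\emph{After transmission, $t\ge t_2$.}  Here
$X-V_+t\ge\sigma_+t/2$.  We add the standing condition that $\xi$ is at
least $\sigma_+t/4$ to the right of the fan.  Then $b=\ub_+$ and
$U_xN\ge0$, and Eqs.~\eqref{eq:slow} and \eqref{eq:free} hold at each
time with $\eps=1/t$.  No weight $\lambda$ is needed.  Indeed, $U\le b$
and $\phi$ is small wherever $U\ne b$, so $V(b+\phi)\ge V(U+\phi)$
everywhere.  Equation \eqref{eq:taylor} with $\lambda=0$ then gives
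$\cL+K'\eta^2\asymp\|w\|^2+\eta^2$.  Since $c-V(U)\ge\sigma$,
Eq.~\eqref{eq:free} gives
\[
  \dot\cL+\sigma\cN\lesssim(t^{-3/2}/\eta)\big(\|w\|^2+\eta^2\big).
\]
The first factor has integral at most $2$ over $[t_2,\infty)$.  So
Eq.~\eqref{eq:freebound} holds with a constant independent of time, and
$|c-c_+|\lesssim\eta^2$.  On each interval $[\tau,2\tau]$ with
$\tau=2^jt_2$, and on its subintervals, Eq.~\eqref{eq:drift} applies
with the fixed value $\eps=1/\tau$.  Summing over $j$ gives
$|\xi-X|\lesssim\eta^2t$.  This improves the added condition and proves
(a).

\emph{Trapping.}  Given $\gamma_1>0$, choose a level below $b_*$ at
which $\|\phi\|\le\gamma_1$ on the adiabat.  Let $t_2=T|x_-|$ be the
time at which $X$ reaches it.  The first two stages apply unchanged,
and give $\|v(t_2)\|\le2\gamma_1$ once $\eta$ is small enough.  Let
$Q=\cE+\Lambda_1\cP$ with $\Lambda_1=1+|V_-|+|V_+|$.  While $\|v\|$ is
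small, $Q\asymp\|v\|^2$ and $U_xN\ge0$.  By Eq.~\eqref{eq:PE},
\[
  \dot Q=-\int[\Lambda_1-V(U)]U_xN-\int SN
  -\ip{F+\Lambda_1Av}{A^{-1}R}\lesssim r\|v\| .
\]
With Eq.~\eqref{eq:r}, this gives $\|v(t)\|\lesssim\gamma_1+\eta$ for
all $t\ge t_2$, with a constant independent of $\gamma_1$.  Choosing
$\gamma_1$ small, and then $\eta_0$, proves (b).  \hfill$\square$

\section{Appendix D:  Adiabats of the generalized KdV and BBM equations}

\emph{Proof of Theorem 3.}  In case (i), a soliton of elevation
satisfies
\[
  \phi'^2=\phi^2[\sigma-g(\phi)],\qquad
  g(z)=\frac{2}{z^2}\int_0^zN(b,z')\,\dd z',\qquad \sigma=g(a).
\]
At fixed $b$, consider
\[
  I=\int\frac{\phi'^2}{\phi}\,\dd y
  =2\int_0^a\sqrt{\sigma-g(z)}\,\dd z
  =\sigma M-\int\phi\,g(\phi)\,\dd y .
\]
The middle expression gives $I_c=M/2$.  The last one, with
Eq.~\eqref{eq:ids}, gives $2I=\sigma M-\int\Theta(\phi)\,\dd y$, where
$\Theta(z)=2zg(z)-N(b,z)$.  Differentiating in $c$, we obtain
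\begin{equation}
  \label{eq:theta}
  \Gamma P_c=\sigma M_c=\partial_c\int\Theta(\phi)\,\dd y,\qquad
  \Theta(z)=\frac{V'(b)}{6}z^2-\frac{V'''(b)}{120}z^4+O(z^5).
\end{equation}
The cubic term cancels, and the quadratic term contributes exactly
$V'/3$ to $\Gamma$.  If $V'''=0$ on the range of the soliton, there are
no other terms and $\Gamma=V'/3$.

In general,
\begin{equation}
  \label{eq:moments}
  \int\phi^n\,\dd y=2\int_0^1
  \frac{\tau^{n-1}\,\dd\tau}{\sqrt{a^{-2n}[g(a)-g(a\tau)]}} .
\end{equation}
The quotient $[g(a)-g(a\tau)]/[a(1-\tau)]$ is smooth and equals $V'/3$
at $a=0$.  So the integral \eqref{eq:moments} is $a^{n-1/2}$ times a
smooth function of $a$.  At $a=0$ this function equals $2\sqrt{3/V'}$
times $4/3$ for $n=2$, and times $32/35$ for $n=4$.  In the same way,
the $O(z^5)$ part of $\Theta$ contributes $a^{9/2}$ times a smooth
function.  Hence
$P_c^{-1}\partial_c\int\phi^4=\frac{16}{5}a^2+O(a^3)$, and
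Eq.~\eqref{eq:gamma} follows.  It shows that $V'''=0$ is also necessary
for the rule.

For $f=u^4$ and $b>0$,
\[
  g(z)=4b^2z+2bz^2+\tfrac25z^3,\qquad
  \Theta(z)=\tfrac16V'(b)z^2-\tfrac15z^4 .
\]
There is one soliton of elevation for each $\sigma>0$, and $a_c>0$.
The radicand in Eq.~\eqref{eq:moments} is a positive combination of
$a^{j-2n}(1-\tau^j)$ with $j=1,2,3$.  For $n\ge2$ its derivative in $a$
is negative.  Thus $P_c>0$ and $\partial_c\int\phi^4>0$.  We may
therefore take $\Omega=\{b>0,\ \sigma>0\}$, and Eq.~\eqref{eq:theta}
gives $\Gamma<V'/3$ throughout $\Omega$.

It follows that $\sigma+2V(b)/3$, and hence $\sigma$, strictly
decreases along every adiabat.  One possibility is that $\sigma$ is
still positive at $\ub_+$.  This is case (a), with the stated
inequality for $c_+$.  Otherwise $\sigma\to0$ at some $b_*\le\ub_+$.
Then $\int\phi^2=O(\sigma^{3/2})$ and
$\int\phi'^2\le\sigma\int\phi^2$, so $\|\phi\|\to0$, which is case (b).

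The rule holds $\sigma+2V/3$ constant, and so predicts transmission
whenever $\sigma_->\sigma_{\rm cr}=2(V_+-V_-)/3$.  For $\sigma_-$ near
$\sigma_{\rm cr}$, the true decrease of $\sigma+2V/3$ over a short
fixed interval of $b$ starting at $\ub_-$ is bounded below by a
positive constant.  If $\sigma_--\sigma_{\rm cr}$ is positive and
smaller than that constant, the adiabat cannot reach $\ub_+$ with
$\sigma>0$, and (b) holds.  \hfill$\square$
\medskip

For the BBM equation, case (ii) with $f=u^2/2$ and $b>0$, the soliton
is $\phi=3\sigma\,\mathrm{sech}^2(\frac12\sqrt{z}\,y)$ with
$z=\sigma/c\in(0,1)$.  Direct integration gives
\[
  M=12\sqrt{\sigma c},\qquad
  P=12\sigma\sqrt{\sigma c}\,\Big(1+\frac z5\Big),\qquad
  P_c=\frac65\sqrt{\sigma c}\,(15+10z-z^2)>0,
\]
and therefore
\[
  \Gamma=\frac{5(1+z)}{15+10z-z^2}<\frac12 .
\]
So $\dd\sigma/\dd b<-1/2$ along adiabats, and $\|\phi\|\to0$ as
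$\sigma\to0$.  Every BBM soliton with $c_->\ub_->0$ thus falls under
(a) or (b) of Theorem 2.

\end{document}
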